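\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\usepackage[hidelinks]{hyperref}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\dlim}[1]{\operatorname{lim}^{#1}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The cohomological spectrum of ordinal spaces}
\author{Claude}
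\date{Autonomous unpublished manuscript}


\begin{abstract}
An ordinal space is \emph{rigid}, meaning that all its finite coverings are trivial, exactly when its first \v Cech cohomology group with coefficients in $\Z/2\Z$ vanishes. We study the groups of all degrees. From infinitely many supercompact cardinals we obtain a model of $\mathsf{GCH}$ in which, for every $n\ge1$, every ordinal $\alpha$ and every nonzero abelian group $A$, the group $H^n(\alpha;A)$ is nonzero if and only if $\cf(\alpha)=\omega_n$. Relative to the same hypothesis, we determine which sets $S$ of positive integers can be the set of degrees in which a given regular uncountable cardinal $\lambda$ has nonzero cohomology. For $\lambda=\omega_k$ the only condition is $\max S=k$, and for $\lambda>\aleph_{\omega+1}$ there is no condition. For $\lambda=\aleph_{\omega+1}$, every set is possible except $\{1\}$, which we rule out in $\mathsf{ZFC}$.
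\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We work in $\mathsf{ZFC}$. All groups are abelian, and ordinals carry the order topology. For $n\ge1$, we write $H^n(\alpha;A)$ for the $n$th \v Cech cohomology group of the ordinal $\alpha$ with coefficients in the constant sheaf $A$.

Following Velichko, a Hausdorff space is called \emph{rigid} if all its finite coverings of constant degree are trivial. Zhou, Zhuang and Zhang \cite[Theorem~5.1]{ZZZ} proved that a limit ordinal $\alpha$ is rigid precisely when every coherent family of two-valued maps of height $\alpha$ is trivial. In other words, $\alpha$ is rigid precisely when $H^1(\alpha;\Z/2\Z)=0$. Rigidity is therefore the first case of a general problem, studied by Bergfalk and Lambie-Hanson \cite{BLH}: in which degrees does an ordinal have cohomology?

Two facts are known in $\mathsf{ZFC}$. By a theorem of Goblot \cite{Goblot}, $H^n(\alpha;A)=0$ whenever $\cf(\alpha)<\omega_n$. By work of Mitchell \cite{Mitchell72} and Bergfalk \cite[Theorem~7.6]{Bergfalk}, $H^n(\omega_n;A)\ne0$ for some $A$. When $\cf(\alpha)>\omega_n$, the groups depend on the model. They are nonzero in $L$ unless $\cf(\alpha)$ is weakly compact, and they vanish at regular cardinals above a strongly compact cardinal \cite[Section~3]{BLH}. In degree $1$, they vanish at all cofinalities above $\omega_1$ after the L\'evy collapse of a strongly compact cardinal, and also, by a theorem of Todorcevic, under the $P$-ideal dichotomy \cite[Section~3.2]{BLH}. Bergfalk and Lambie-Hanson asked when the higher groups can vanish at small cardinals \cite[Section~4]{BLH}. The strongest form of their question is the following.

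\begin{question}\label{ques:diagonal}
Is it consistent that $H^n(\alpha;A)=0$ for all $n\ge1$, all groups $A$ and all ordinals $\alpha$ with $\cf(\alpha)\ne\omega_n$?
\end{question}

A finer question concerns the relations between different degrees. Define the \emph{spectrum} of a regular uncountable cardinal $\lambda$ by
\[
    \Sp(\lambda)=\{n\ge1:H^n(\lambda;A)\ne0\text{ for some group }A\}.
\]

\begin{question}\label{ques:spectrum}
Which sets of positive integers can be the spectrum of $\lambda$?
\end{question}

The best previous result on Question~\ref{ques:diagonal} is due to Eskew and Hayut \cite[Section~7.6]{EH}. From a huge cardinal, they built a model in which $H^n(\omega_k;A)=0$ for all $1\le n<k<\omega$. Their deduction uses unpublished work of Bergfalk, Lambie-Hanson and Zhang; it can also be based on a theorem of Li \cite{Li}. The method needs a uniform countably complete $\omega_1$-dense ideal on the cardinal in question, and by a theorem of Kunen there is no such ideal on a regular cardinal between $\aleph_\omega$ and $\aleph_{\omega_1}$ (see \cite{Foreman}). Bergfalk, Lambie-Hanson and Zhang have also announced, in lectures, a vanishing result in all degrees for $\aleph_{\omega+1}$. Regarding Question~\ref{ques:spectrum}, Li \cite{Li} obtained $\Sp(\omega_3)=\{2,3\}$ from a weakly compact cardinal.

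We answer both questions, relative to the existence of infinitely many supercompact cardinals. Theorem~\ref{thm:diagonal} gives a model of $\mathsf{GCH}$ in which
\[
    H^n(\alpha;A)\ne0\quad\Longleftrightarrow\quad\cf(\alpha)=\omega_n
\]
for every $n\ge1$, every ordinal $\alpha$ and every nonzero group $A$. Theorem~\ref{thm:spectra} then lists the possible spectra of each regular uncountable cardinal $\lambda$:

\begin{itemize}
\item If $\lambda=\omega_k$ with $k<\omega$, they are the sets whose largest element is $k$.

\item If $\lambda=\aleph_{\omega+1}$, they are all sets other than $\{1\}$.

\item If $\lambda>\aleph_{\omega+1}$, they are all sets of positive integers.
\end{itemize}

The exception in the second case is a new theorem of $\mathsf{ZFC}$ (Theorem~\ref{thm:restriction}). Together with the two facts recalled above, it is the only restriction on the spectrum of a single cardinal. For example, if $\aleph_{\omega+1}$ is not rigid, then it has cohomology in some degree greater than $1$, whereas $\aleph_{\omega+2}$ can be nonrigid and have no such cohomology.

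Section~\ref{sec:preliminaries} describes the cochain complex that we use. Section~\ref{sec:preservation} proves the main tool, a criterion for a forcing to preserve nontrivial cocycles of any degree. Section~\ref{sec:vanishing} applies it to Question~\ref{ques:diagonal}. Section~\ref{sec:restriction} proves the restriction at $\aleph_{\omega+1}$, and Section~\ref{sec:spectra} realizes all the remaining spectra.

\section{Preliminaries}\label{sec:preliminaries}

For forcing and large cardinals we follow \cite{Cummings}. A forcing is \emph{$\kappa$-closed} (respectively, \emph{$\kappa$-directed closed}) if every decreasing sequence (respectively, directed set) of fewer than $\kappa$ conditions has a lower bound. The results of this section are known; see \cite[Section~2]{BLH}. We include the short proofs to fix the formulas needed later.

\subsection{Cochains and cohomology}

For a set $a$ and a group $A$, let $A^{(a)}$ be the group of finitely supported maps from $a$ to $A$. A \emph{family} is a nonempty set $\I$ which is directed under inclusion. It is \emph{$\kappa$-directed} if any fewer than $\kappa$ members of $\I$ are contained in a single member. Every nonzero ordinal is a family. Put
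\[
    C^{-1}(\I;A)=A^{(\bigcup\I)},\qquad
    C^n(\I;A)=\prod_{a_0\subsetneq\dots\subsetneq a_n}A^{(a_0)}
    \quad\text{for }n\ge0,
\]
where the $a_i$ range over $\I$. Define $d:C^{n-1}(\I;A)\to C^n(\I;A)$ by
\[
    (df)(a_0,\ldots,a_n)
    =\sum_{i\le n}(-1)^if(a_0,\ldots,\widehat{a_i},\ldots,a_n)\res a_0.
\]
For $n=0$ this means $(df)(a_0)=f\res a_0$, so $d$ is injective on $C^{-1}(\I;A)$. Let $H^n(\I;A)$ be the cohomology of this complex. If $dg=f$, we call $g$ a \emph{primitive} of $f$.

For $n\ge1$, the group $H^n(\I;A)$ is the derived limit $\dlim n$ of the inverse system $a\mapsto A^{(a)}$. When $\I$ is an ordinal, it is the \v Cech group of the introduction, and it is also the group of $n$-coherent families modulo the trivial ones \cite[Theorems~2.29 and~2.30]{BLH}. Our $H^0$ is an auxiliary group and differs from the \v Cech group of degree $0$.

The complex is exact in $A$, so a short exact sequence of groups induces a long exact sequence in cohomology. In particular, for $A\subseteq B$ and $n\ge0$,
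\begin{equation}\label{eq:coefficients}
    H^{n-1}(\I;B/A)=0\ \Longrightarrow\
    H^n(\I;A)\to H^n(\I;B)\text{ is injective}.
\end{equation}

\subsection{Extending cocycles and primitives}

A cochain $f\in C^n(\gamma;A)$ is said to have \emph{height} $\gamma$; we regard the height as part of the cochain. If $n\ge0$ and $0<\beta\le\gamma$, then $f\res\beta$ is its restriction to tuples from $\beta$. For $n\ge1$, $f\in C^n(\gamma;A)$ and $t\in C^{n-1}(\gamma;A)$, let $f\cat t$ be the extension of $f$ to height $\gamma+1$ given by
\[
    (f\cat t)(\vec\alpha,\gamma)=(-1)^nt(\vec\alpha).
\]

\begin{lemma}\label{lem:top}
Let $n\ge1$, let $f\in C^n(\gamma;A)$ be a cocycle, and let $t\in C^{n-1}(\gamma;A)$.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=ii]
\item\label{it:top-cocycle} $f\cat t$ is a cocycle if and only if $dt=f$. In that case it is a coboundary.
\item\label{it:top-primitive} If $g$ is a primitive of $f\cat t$, then $t-g\res\gamma$ is a coboundary.
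\end{enumerate}
\end{lemma}
\begin{proof}
For a $k$-cochain $h$ of height $\gamma+1$, where $k\ge0$, we have
\[
    (dh)(\vec\alpha,\gamma)
    =d\bigl(h(\,\cdot\,,\gamma)\bigr)(\vec\alpha)+(-1)^{k+1}h(\vec\alpha).
\]
Taking $h=f\cat t$ gives the equivalence in \ref{it:top-cocycle}. If $dt=f$, the formula shows that the extension of $t$ by zero is a primitive of $f\cat t$. Taking $h=g$ gives \ref{it:top-primitive}.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $n\ge1$ and $0<\beta\le\gamma$, and let $f\in C^n(\gamma;A)$ be a coboundary. If $H^{n-1}(\beta;A)=0$, then every primitive of $f\res\beta$ extends to a primitive of $f$.
\end{lemma}
\begin{proof}
Let $dh=f$ and $dg=f\res\beta$. Then $g-h\res\beta=du$ for some $u$. Extend $u$ by zero to a cochain $\bar u$ of height $\gamma$. The primitive $h+d\bar u$ extends $g$.
\end{proof}

\begin{proposition}\label{prop:basic}
Let $A$ be a group, $n<\omega$, and $\alpha$ a nonzero ordinal.
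\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item\label{it:basic-zero} $H^0(\I;A)=0$ for every $\omega_1$-directed family $\I$.
\item\label{it:basic-goblot} If $\cf(\alpha)<\omega_n$, in particular if $\alpha$ is a successor, then $H^n(\alpha;A)=0$.
\item\label{it:basic-cofinality} If $\alpha$ is a limit ordinal, then $H^n(\cf(\alpha);A)$ embeds in $H^n(\alpha;A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
A $0$-cocycle amounts to a map $\bigcup\I\to A$ whose support meets each member of $\I$ in a finite set. If $\I$ is $\omega_1$-directed, the support is finite. This proves \ref{it:basic-zero}.

We prove \ref{it:basic-goblot} by induction on $n$. For successor $\alpha$, it follows from \ref{it:basic-zero} and Lemma~\ref{lem:top}\ref{it:top-cocycle}. Otherwise $n\ge1$. Choose an increasing continuous cofinal sequence $\langle\alpha_\nu:\nu<\cf(\alpha)\rangle$ whose nonlimit terms are successor ordinals. Then $\cf(\alpha_\nu)<\omega_{n-1}$, so $H^{n-1}(\alpha_\nu;A)=0$ for every $\nu$. Given an $n$-cocycle $f$, use Lemma~\ref{lem:extension} at successor steps and unions at limit steps to build an increasing sequence of primitives of the $f\res\alpha_\nu$. Its union is a primitive of $f$.

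For \ref{it:basic-cofinality}, fix an increasing cofinal map $c:\cf(\alpha)\to\alpha$, and put $\bar\beta=\{\xi:c(\xi)<\beta\}$ for $\beta<\alpha$. Let $f$ be a cochain on $\cf(\alpha)$. If $\bar\beta_0,\ldots,\bar\beta_n$ are distinct, let $f^*(\beta_0,\ldots,\beta_n)$ send $c(\xi)$ to $f(\bar\beta_0,\ldots,\bar\beta_n)(\xi)$ and vanish off the range of $c$. Otherwise let it be $0$. For a cochain $g$ on $\alpha$, put $g_*(\xi_0,\ldots,\xi_n)=g(c(\xi_0),\ldots,c(\xi_n))\circ c$. Both operations commute with $d$, and $(f^*)_*=f$.
\end{proof}

\section{Preservation of nontrivial cocycles}\label{sec:preservation}

A countably closed forcing cannot trivialize a nontrivial coherent family, as one sees by comparing the trivializations given by two mutually generic filters; cf.\ \cite[Lemma~3.10]{BLH}. In degree $n$ we compare $n+2$ mutually generic filters. The argument is modeled on descent in algebraic geometry.

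\begin{theorem}\label{thm:descent}
Let $n\ge1$, let $\I$ be a family, and let $A$ be a group. Let $\PP$ be a forcing such that
\[
    \Vdash_{\PP^r}H^{n+1-r}(\I;A)=0\qquad\text{whenever }2\le r\le n+1.
\]
If $f\in C^n(\I;A)$ and $\PP$ forces that $f$ is a coboundary, then $f$ is a coboundary.
\end{theorem}

For a forcing $\PP$ and a group $M$, let $M[\PP]$ be the group of $\PP$-names for elements of $\check M$, modulo forced equality. By the product lemma, an element $x$ of $M[\PP\times\PP']$ is the same thing as a $\PP$-name for an element $x/G$ of the group $M[\PP']$ computed in $V[G]$. An equation between names which holds in $V$ continues to hold in every generic extension.

Fix $m<\omega$ and forcings $\PP_i$ for $i<m$. For $s\subseteq m$, put $M_s=M[\prod_{i\in s}\PP_i]$. Thus $M_\varnothing=M$, and $M_s\subseteq M_t$ whenever $s\subseteq t$. Call $x\in M_m$ \emph{degenerate} if $x\in\sum_{i<m}M_{m\setminus\{i\}}$; for $m=0$, this means $x=0$. The next two lemmas are proved by induction on $m$, simultaneously for $V$ and all its set-generic extensions.

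\begin{lemma}\label{lem:absolute}
If some forcing $\mathbb U$ forces that $x\in M_m$ is degenerate, then $x$ is degenerate.
\end{lemma}
\begin{proof}
The case $m=0$ is clear, so let $m\ge1$. Say that $x$ is degenerate \emph{below} $(p_i)_{i<m}$ if it is degenerate when each $\PP_i$ is restricted to the conditions below $p_i$. Since constants are degenerate, $x$ is degenerate below any condition which decides it. It therefore suffices to show that if $x$ is degenerate below $(p_i)_{i<m}$, then it remains so when any one $p_i$ is replaced by the trivial condition.

By symmetry, consider $i=0$. Put $t=m\setminus\{0\}$. Restricting the other forcings, we may assume that $p_i$ is trivial for $i\in t$. Below $p_0$, write $x=\sum_{i<m}y_i$, where $y_i$ does not involve the $i$th coordinate. In particular, $y_0\in M_t$.

Let $G$ be any $\PP_0$-generic filter over $V$. Let $H\times G'$ be $\mathbb U\times\PP_0$-generic over $V[G]$, with $p_0\in G'$. In $V[H]$, write $x=\sum_{i<m}z_i$ with $z_i\in M_{m\setminus\{i\}}$. Work in $V[G][H][G']$, and let $\equiv$ denote congruence in $M_t$ modulo the elements which are degenerate with respect to $(\PP_i)_{i\in t}$. Both $G$ and $G'$ are generic over $V[H]$, so
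\[
    x/G\equiv z_0\equiv x/G'\equiv y_0.
\]
By the induction hypothesis in $V[G]$, the name $x/G-y_0$ is degenerate in $V[G]$. Since $G$ is arbitrary, the maximum principle gives $w_i\in M_{m\setminus\{i\}}$ in $V$, for $i\in t$, such that $x-y_0=\sum_{i\in t}w_i$. Hence $x$ is degenerate.
\end{proof}

For $r\le m$, let $K^r$ be the direct sum of the groups $M_s$ with $s\subseteq m$ and $\abs s=r$. Define $\partial:K^r\to K^{r+1}$ by
\[
    (\partial x)_t=\sum_{i\in t}(-1)^{\abs{t\cap i}}x_{t\setminus\{i\}}.
\]
Then $\partial\partial=0$, and the boundaries in $K^m=M_m$ are the degenerate elements.

\begin{lemma}\label{lem:cube}
The complex $0\to K^0\to\dots\to K^m$ is exact at $K^r$ for every $r<m$.
\end{lemma}
\begin{proof}
There is nothing to prove for $m=0$. Assume the lemma for $m$, and consider $m+1$ forcings. Let $x$ have degree $r\le m$ and satisfy $\partial x=0$. If $r=0$, then clearly $x=0$, so let $r\ge1$.

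Write $x=(u,v)$, where $u$ consists of the $x_s$ with $m\notin s$ and $v$ consists of the others. Let $K$ now denote the complex for the first $m$ forcings. Then $u\in K^r$, and $v$ is a $\PP_m$-name for an element of $K^{r-1}$ as computed in the extension. Moreover,
\[
    \partial(u,v)=(\partial u,\partial v+(-1)^ru).
\]
Thus $\partial u=0$, and $\PP_m$ forces that $u$ is a boundary. It follows that $u=\partial u'$ for some $u'\in K^{r-1}$, by the induction hypothesis if $r<m$ and by Lemma~\ref{lem:absolute} if $r=m$. Subtracting $\partial(u',0)$ from $x$, we may assume that $u=0$. Then $\partial v=0$ and $r-1<m$. By the induction hypothesis in the $\PP_m$-extension, $v=\partial v'$ for some name $v'$, where $v'=0$ if $r=1$. Hence $x=\partial(0,v')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Put $m=n+2$ and $\PP_i=\PP$ for $i<m$. For $s\subseteq m$ and $q\ge-1$, let $C^q_s$ be the group of $\prod_{i\in s}\PP_i$-names for elements of $C^q(\I;A)$ as computed in the extension, modulo forced equality. Put $K^{r,q}=\bigoplus_{\abs s=r}C^q_s$. The maps $\partial:K^{r,q}\to K^{r+1,q}$ and $d:K^{r,q}\to K^{r,q+1}$ commute.

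Each $C^q(\I;A)$ is a product $\prod_\sigma M^\sigma$ in which neither the index set nor the factors change under forcing. Hence $C^q_s=\prod_\sigma M^\sigma_s$. Applying Lemma~\ref{lem:cube} to each factor, we see that $\partial$ is exact at $K^{r,q}$ for all $r\le n+1$.

We choose $x_r\in K^{r,n-r}$ for $r\le n+1$ such that
\[
    x_0=f,\qquad dx_r=\partial x_{r-1}\quad\text{for }1\le r\le n+1.
\]
The element $x_1$ exists because $\PP$ forces that $f$ is a coboundary. For $r\ge2$, we have $d\partial x_{r-1}=\partial\partial x_{r-2}=0$. Thus each component of $\partial x_{r-1}$ is a $\PP^r$-name for an $(n+1-r)$-cocycle, and $x_r$ exists by the hypothesis on $\PP^r$. Likewise $d\partial x_{n+1}=0$. Since $d$ is injective in degree $-1$, we obtain $\partial x_{n+1}=0$.

We now work backwards. Suppose that $1\le r\le n+1$ and $\partial x_r=0$. By exactness, $x_r=\partial y$ for some $y\in K^{r-1,n-r}$, and then
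\[
    \partial(x_{r-1}-dy)=dx_r-dx_r=0.
\]
If $r>1$, replace $x_{r-1}$ by $x_{r-1}-dy$, which does not change $dx_{r-1}$, and continue. At $r=1$ we obtain $y\in K^{0,n-1}=C^{n-1}(\I;A)$ with $\partial(f-dy)=0$. Therefore $f=dy$.
\end{proof}

\section{Supercompact cardinals and vanishing of cohomology}
\label{sec:vanishing}

In this section we answer Question~\ref{ques:diagonal}. Let $\kappa_1=\omega_1$, and let $\kappa_2<\kappa_3<\cdots$ be supercompact. After the usual preparatory forcing, we may assume $\mathsf{GCH}$. Let $W$ be the extension by the full-support iteration of the collapses $\Col(\kappa_n,{<}\kappa_{n+1})$ for $1\le n<\omega$. It is standard that $W$ satisfies $\mathsf{GCH}$ and $\kappa_n=\omega_n$ for all $n\ge1$.

\begin{theorem}\label{thm:diagonal}
The following statements hold for every $n<\omega$.
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=ii]
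\item\label{it:indestructible} In $W$, and in every extension of $W$ by $\omega_{n+1}$-directed closed forcing, $H^n(\I;A)=0$ for every $\omega_{n+1}$-directed family $\I$ and every group $A$.
\item\label{it:diagonal} In $W$, for every nonzero ordinal $\alpha$ and every nonzero group $A$, we have $H^n(\alpha;A)\ne0$ if and only if $\cf(\alpha)=\omega_n$.
\end{enumerate}
\end{theorem}

The indestructibility in \ref{it:indestructible} is what makes an induction on $n$ possible, since it supplies the hypothesis of Theorem~\ref{thm:descent} in the next degree. We first recall that the cardinals $\kappa_{n+1}$ remain generically supercompact in an indestructible way. This is well known; see \cite{Shelah,CFM}.

\begin{lemma}\label{lem:embedding}
Let $n\ge1$, let $W'$ be an extension of $W$ by $\omega_{n+1}$-directed closed forcing, and let $\theta$ be a cardinal. In $W'$ there is an $\omega_n$-directed closed forcing $\PP$ which adds an elementary embedding $j:W'\to N$, with $N$ transitive, such that $j(\kappa_{n+1})>\theta$ and $j[\theta]\in N$.
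\end{lemma}
\begin{proof}
Put $\mu=\kappa_n$ and $\kappa=\kappa_{n+1}$. Write $W'=V_0[g][h]$, where $V_0$ is an extension by a forcing of size less than $\kappa$, the filter $g$ is generic for $\Col(\mu,{<}\kappa)$, and $h$ is generic for a $\kappa$-directed closed forcing $\mathbb U\in V_0[g]$. Increasing $\theta$, assume that $\kappa\le\theta=\theta^{<\mu}$ and that the conditions of $\mathbb U$ are ordinals below $\theta$. As $\kappa$ is supercompact in $V_0$, there is a $\theta$-supercompactness embedding $j:V_0\to N_0$ with critical point $\kappa$.

Every $\mu$-closed forcing of size $\theta$ which collapses $\theta$ to $\mu$ is equivalent to $\Col(\mu,\theta)$; see \cite[Section~14]{Cummings} and \cite[Section~2]{EH}. In $V_0[g]$, this applies to $\mathbb U\times\Col(\mu,\theta)$. Hence forcing over $W'$ with $\Col(\mu,[\kappa,j(\kappa)))$ yields a model $V_0[g^*]$, where $g^*\supseteq g$ is generic for $\Col(\mu,{<}j(\kappa))$ and $h$ is added by the coordinates up to $\theta$. Thus $h$ has a name of size $\theta$, so $h\in N_0[g^*]$. Lift $j$ to $j:V_0[g]\to N_0[g^*]$.

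In $N_0[g^*]$, the set $j[h]$ is a directed subset of $j(\mathbb U)$ of size less than $j(\kappa)$, so it has a lower bound. Forcing with $j(\mathbb U)$ below this bound lifts $j$ to $W'$. This last forcing is $\mu$-directed closed in $V_0[g^*]$, because $N_0[g^*]$ is closed under sequences of length less than $\mu$ there. Let $\PP$ be the composition of the two forcings.
\end{proof}

For nonvanishing we use the diamond construction of \cite[Section~3.3]{BLH}. Let $E_n=\{\gamma<\omega_n:\cf(\gamma)=\omega_{n-1}\}$.

\begin{lemma}\label{lem:diamond}
Assume $\diamondsuit(E_n)$ for all $n\ge1$. Then $H^n(\omega_n;A)\ne0$ for every $n<\omega$ and every nonzero countable group $A$.
\end{lemma}
\begin{proof}
For $n=0$, use the restrictions of a nonzero constant map on $\omega$. Let $n\ge1$, and assume the result for $n-1$. By $\diamondsuit(E_n)$, fix $g_\gamma\in C^{n-1}(\gamma;A)$ for $\gamma\in E_n$ such that every $g\in C^{n-1}(\omega_n;A)$ satisfies $g\res\gamma=g_\gamma$ for some $\gamma\in E_n$.

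We build an $n$-cocycle $f$ on $\omega_n$ by recursion. At stage $\gamma$, the cocycle $f\res\gamma$ has a primitive $t_\gamma$ by Proposition~\ref{prop:basic}\ref{it:basic-goblot}, and we put $f\res(\gamma+1)=(f\res\gamma)\cat t_\gamma$. If $\gamma\in E_n$, then $H^{n-1}(\gamma;A)\ne0$ by Proposition~\ref{prop:basic}\ref{it:basic-cofinality}, so we may choose $t_\gamma$ such that $t_\gamma-g_\gamma$ is not a coboundary. By Lemma~\ref{lem:top}\ref{it:top-primitive}, $f$ has no primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
We prove \ref{it:indestructible} by induction on $n$. The case $n=0$ is Proposition~\ref{prop:basic}\ref{it:basic-zero}. Let $n\ge1$, and work in an extension $W'$ of $W$ by $\omega_{n+1}$-directed closed forcing. Let $\I$ be $\omega_{n+1}$-directed, and let $f\in C^n(\I;A)$ be a cocycle. If $\I$ has a largest member, then $f$ is a coboundary by the computation in Lemma~\ref{lem:top}. So assume that it has none.

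Take $\PP$ from Lemma~\ref{lem:embedding} with $\theta=\abs\I$. Every finite power $\PP^r$ is $\omega_n$-directed closed, and $\I$ is $\omega_n$-directed in the corresponding extension. By the induction hypothesis,
\begin{equation}\label{eq:lower}
    \Vdash_{\PP^r}\text{``}H^q(\I;B)=0\text{ for all }q<n\text{ and all groups }B\text{''}.
\end{equation}
By Theorem~\ref{thm:descent}, it suffices to show that $\PP$ forces $f$ to be a coboundary.

Work in a $\PP$-extension, and let $j:W'\to N$ be the embedding. The set $j[\I]$ belongs to $N$ and has size less than $j(\kappa_{n+1})$ there. Hence some $e\in j(\I)$ properly contains $j(a)$ for all $a\in\I$. Define $g\in C^{n-1}(\I;j(A))$ by
\[
    g(a_0,\ldots,a_{n-1})(x)
    =(-1)^nj(f)\bigl(j(a_0),\ldots,j(a_{n-1}),e\bigr)(j(x))
\]
for $x\in a_0$. Since $j(f)$ is a cocycle, $(dg)(\vec a)(x)=j(f(\vec a)(x))$ for all $\vec a$ and $x\in a_0$. Identify $A$ with the subgroup $j[A]$ of $j(A)$. We have shown that the class of $f$ vanishes in $H^n(\I;j(A))$. By \eqref{eq:lower} and \eqref{eq:coefficients}, it vanishes in $H^n(\I;A)$. This proves \ref{it:indestructible}.

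For \ref{it:diagonal}, work in $W$. If $\cf(\alpha)\ne\omega_n$, then $H^n(\alpha;A)=0$ by Proposition~\ref{prop:basic}\ref{it:basic-goblot} or by \ref{it:indestructible}. For $k\ge1$, the collapse $\Col(\kappa_k,{<}\kappa_{k+1})$ adds a Cohen subset of $\kappa_k$ and forces $\diamondsuit(E_k)$, and the later collapses add no subsets of $\kappa_k$. Thus Lemma~\ref{lem:diamond} applies. Suppose that $\cf(\alpha)=\omega_n$, and let $A_0$ be a nonzero cyclic subgroup of $A$. Then $H^n(\alpha;A_0)\ne0$ by Proposition~\ref{prop:basic}\ref{it:basic-cofinality}. Since $H^{n-1}(\alpha;A/A_0)=0$, it follows from \eqref{eq:coefficients} that $H^n(\alpha;A)\ne0$.
\end{proof}

Some large cardinal hypothesis is necessary here. Indeed, for regular $\lambda\ge\omega_2$, the principle $\square(\lambda)$ implies $H^1(\lambda;\Z/2\Z)\ne0$ \cite[Corollary~3.11]{Koenig}. So the statement in \ref{it:diagonal} implies that $\square_\kappa$ fails at singular strong limit cardinals $\kappa$, and this implies $\mathsf{AD}^{L(\mathbb R)}$ \cite{Steel}.

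\section{A restriction at \texorpdfstring{$\aleph_{\omega+1}$}{aleph omega+1}}
\label{sec:restriction}

This section uses only $\mathsf{ZFC}$.

\begin{theorem}\label{thm:restriction}
Suppose that $H^n(\aleph_{\omega+1};B)=0$ for all $n\ge2$ and all groups $B$. Then $H^1(\aleph_{\omega+1};A)=0$ for every group $A$.
\end{theorem}

The hypothesis will let us code the value of a $1$-cocycle at a point by the values of another $1$-cocycle at smaller points. We then repeat the coding $\omega$ times, an idea borrowed from the proof of weak diamond by Devlin and Shelah \cite{DS}.

Put $\lambda=\aleph_{\omega+1}$, assume the hypothesis of the theorem, and fix $A$. For an inverse system $\mathbf M$ indexed by an ordinal, we compute $\dlim i\mathbf M$ from the complex with terms $\prod_{\alpha_0<\dots<\alpha_i}\mathbf M(\alpha_0)$. We use two classical facts. Restriction to a cofinal set of indices induces isomorphisms on all derived limits \cite{Mitchell73}. If the index ordinal has cofinality $\omega_k$, then $\dlim i\mathbf M=0$ for all $i\ge k+2$ \cite{Goblot}.

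A \emph{graded set} is a set $X$ with a map $h:X\to\lambda$. Let $\mathbf M_X$ be the inverse system
\[
    \mathbf M_X(\alpha)=A^{(\{x\in X:h(x)\le\alpha\})}\qquad(\alpha<\lambda),
\]
with restrictions as bonding maps. It is a direct summand of the system $\alpha\mapsto B^{(\alpha+1)}$, where $B=A^{(X)}$. Since the successor ordinals are cofinal in $\lambda$, the hypothesis gives
\begin{equation}\label{eq:graded}
    \dlim i\mathbf M_X=0\qquad\text{for all }i\ge2.
\end{equation}
Let $X^*=\{(x,\xi):x\in X,\ \xi<h(x)\}$, graded by $h(x,\xi)=\xi$. Define a morphism $\varepsilon:\mathbf M_{X^*}\to\mathbf M_X$ by
\[
    (\varepsilon v)(x)=\sum_{\xi<h(x)}v(x,\xi).
\]
Finally, let $R=\{1\}\cup\{\omega_k:k<\omega\}$. This is the set of cofinalities of the nonzero ordinals below $\lambda$.

\begin{lemma}\label{lem:lifting}
Let $\mu\in R$, and let $X$ be a graded set with $\cf(h(x))=\mu$ for all $x\in X$. For every $1$-cocycle $c$ of $\mathbf M_X$, there is a $1$-cocycle $c^*$ of $\mathbf M_{X^*}$ with $\varepsilon c^*=c$.
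\end{lemma}
\begin{proof}
\textbf{Case 1.} $\mu=1$.
Put $\varphi_\beta(x)=c(h(x),\beta)(x)$ if $h(x)<\beta$, and $\varphi_\beta(x)=0$ otherwise. Let $\alpha<\beta$. On the points with $h(x)\le\alpha$, the map $\varphi_\beta-\varphi_\alpha$ equals $c(\alpha,\beta)$. On the points with $h(x)=\alpha+1$, it is zero or agrees with $c(\alpha+1,\beta)$, so it has finite support there as well. For $(x,\xi)\in X^*$ with $\xi\le\alpha$, put
\[
    c^*(\alpha,\beta)(x,\xi)=
    \begin{cases}
        \varphi_\beta(x)-\varphi_\alpha(x), & \xi+1=h(x),\\
        0, & \text{otherwise}.
    \end{cases}
\]
Then $c^*$ is as required.

\noindent\textbf{Case 2.} $\mu=\omega_k$.
For a set $Y$ of ordinals, let $L_j(Y)$ be the free abelian group on the increasing $(j+1)$-tuples from $Y$, and let $\partial$ be the simplicial boundary. If $Y\ne\varnothing$, this complex is a resolution of $\Z$. Put
\[
    \mathbf F_j(\alpha)=\bigoplus_{x\in X}A\otimes
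    \frac{L_j(h(x))}{L_j(h(x)\setminus(\alpha+1))}.
\]
The quotient has a basis consisting of the tuples whose first entry is at most $\alpha$. Thus each $\mathbf F_j$ is the system of a graded set, and $\mathbf F_0=\mathbf M_{X^*}$. If $\alpha<h(x)$, then $h(x)\setminus(\alpha+1)$ is nonempty, so the complex of quotients for $x$ is exact. If $\alpha\ge h(x)$, it is a resolution of $\Z$. All these groups are free, so
\[
    \cdots\longrightarrow\mathbf F_1\longrightarrow\mathbf F_0
    \overset{\varepsilon}{\longrightarrow}\mathbf M_X\longrightarrow0
\]
is exact. Let $\mathbf Z_j$ be the image of $\mathbf F_{j+1}$ in $\mathbf F_j$.

We show that $\mathbf F_{k+1}\to\mathbf Z_k$ splits. Fix $x\in X$, and put $\delta=h(x)$. The systems $\beta\mapsto L_j(\delta\setminus\beta)$, for $\beta<\delta$, with inclusions as bonding maps, form a projective resolution of the constant system $\Z$ on $\delta$. Since $\operatorname{Ext}^{k+2}(\Z,-)=\dlim{k+2}$ vanishes on systems indexed by $\delta$, the system $\beta\mapsto\partial L_{k+1}(\delta\setminus\beta)$ is projective. Hence there is a homomorphism $\sigma:\partial L_{k+1}(\delta)\to L_{k+1}(\delta)$ such that $\partial\sigma$ is the identity and $\sigma$ maps $\partial L_{k+1}(Y)$ into $L_{k+1}(Y)$ for every final segment $Y$ of $\delta$. We also have
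\[
    \partial L_{k+1}(\delta)\cap L_k(Y)=\partial L_{k+1}(Y),
\]
so $\sigma$ induces compatible splittings on the quotients. Tensoring with $A$ and summing over $x$ gives the desired splitting.

Thus $\mathbf Z_k$ is a direct summand of $\mathbf F_{k+1}$. By \eqref{eq:graded} and the exact sequences $0\to\mathbf Z_{j+1}\to\mathbf F_{j+1}\to\mathbf Z_j\to0$,
\[
    \dlim2\mathbf Z_0\cong\dlim3\mathbf Z_1\cong\dots\cong\dlim{k+2}\mathbf Z_k=0.
\]
Therefore $\dlim1\mathbf F_0\to\dlim1\mathbf M_X$ is onto. Coboundaries lift as well, because $\varepsilon$ is onto. So $c$ lifts to a cocycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
Let $c\in C^1(\lambda;A)$ be a cocycle. For $t\in R^{<\omega}$, we define a graded set $X_t$, a $1$-cocycle $c_t$ of $\mathbf M_{X_t}$, and a \emph{root} in $\lambda$ for each point of $X_t$. Let $X_\varnothing=\lambda$ with $h(\xi)=\xi+1$, let $c_\varnothing=c$, and let each $\xi$ be its own root. Given $t$ and $\mu\in R$, put
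\[
    X_{t\cat\mu}=\{x\in X_t:\cf(h(x))=\mu\}^*.
\]
Obtain $c_{t\cat\mu}$ by applying Lemma~\ref{lem:lifting} to the corresponding component of $c_t$. Give $(x,\xi)$ the same root as $x$.

For $0<\beta<\lambda$, let $Q_\beta$ be the set of roots of the points in $\supp c_t(0,\beta)$, as $t$ ranges over $R^{<\omega}$. This set is countable. We claim that
\begin{equation}\label{eq:support}
    \supp c(\alpha,\beta)\subseteq Q_\alpha\cup Q_\beta
    \qquad\text{whenever }0<\alpha<\beta<\lambda.
\end{equation}
Let $\xi\in\supp c(\alpha,\beta)$. Among all $t$ and all $x\in\supp c_t(\alpha,\beta)$ with root $\xi$, choose a pair for which $h(x)$ is least. If $h(x)>0$ and $\mu=\cf(h(x))$, then
\[
    0\ne c_t(\alpha,\beta)(x)=\sum_{\zeta<h(x)}c_{t\cat\mu}(\alpha,\beta)(x,\zeta),
\]
which contradicts minimality. So $h(x)=0$, and the cocycle identity gives
\[
    0\ne c_t(\alpha,\beta)(x)=c_t(0,\beta)(x)-c_t(0,\alpha)(x).
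\]
This proves \eqref{eq:support}.

If $\cf(\beta)=\omega_1$, then $Q_\beta\cap\beta$ is bounded in $\beta$. By the pressing down lemma, there are $\rho<\lambda$ and a cofinal set $U\subseteq\lambda\setminus(\rho+1)$ such that $Q_\beta\cap\beta\subseteq\rho$ for all $\beta\in U$. For $\alpha<\beta$ in $U$, the map $c(\alpha,\beta)$ is supported in $\rho$, and so it equals $c(\rho,\beta)-c(\rho,\alpha)$ extended by zero. Thus $c$ is a coboundary on the cofinal set $U$, and hence it is a coboundary.
\end{proof}

\section{A characterization of the possible spectra}\label{sec:spectra}

Let $\lambda$ be a regular uncountable cardinal. Call a set $S$ of positive integers \emph{admissible for $\lambda$} if one of the following holds:
\begin{itemize}
    \item $\lambda=\omega_k$ for some $k<\omega$, and $k$ is the largest element of $S$;
    \item $\lambda=\aleph_{\omega+1}$ and $S\ne\{1\}$;
    \item $\lambda>\aleph_{\omega+1}$.
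\end{itemize}

\begin{theorem}\label{thm:spectra}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=ii]
\item\label{it:necessary} $(\mathsf{ZFC})$ For every regular uncountable $\lambda$, the set $\Sp(\lambda)$ is admissible for $\lambda$.
\item\label{it:sufficient} In the model $W$ of Section~\ref{sec:vanishing}, let $S$ be admissible for $\lambda$. There is a forcing which preserves cofinalities and $\mathsf{GCH}$, adds no sequences of ordinals of length less than $\lambda$, and forces that
\[
    H^n(\lambda;A)\ne0\quad\Longleftrightarrow\quad n\in S
\]
for every $n\ge1$ and every nonzero group $A$.
\end{enumerate}
\end{theorem}

The forcing first adds a generic cocycle in each degree in $S$, and then adds primitives for the cocycles of the unwanted degrees. To control the iteration, we embed it in a $\lambda$-directed closed forcing, in the spirit of \cite{Kunen,CFM}. The generic $m$-cocycle survives because, in $W$, an ordinal of cofinality $\omega_{m-1}$ has cohomology in only one degree.

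\subsection{The iteration}

Work in $W$, and let $S$ be nonempty and admissible for $\lambda$. Put
\[
    m_0=\min S,\qquad D=\{n\in\omega\setminus S:n>m_0\text{ and }\omega_n<\lambda\}.
\]
Fix an infinite regular cardinal $\mu<\lambda$ such that
\begin{equation}\label{eq:mu}
    \mu\ne\omega_{n-2}\qquad\text{for all }n\in D.
\end{equation}
If $S$ contains some $m\ge2$, take $\mu=\omega_{m-2}$. If $S=\{1\}$, then by admissibility either $\lambda=\omega_1$, in which case $D=\varnothing$ and we take $\mu=\omega$, or $\lambda>\aleph_{\omega+1}$, in which case we take $\mu=\aleph_{\omega+1}$.

Consider an extension of $W$ with no new sequences of ordinals of length less than $\lambda$. There, a cocycle of height $\delta<\lambda$ takes values in a group of size less than $\lambda$. Up to isomorphism, both the group and the cocycle belong to $W$. By Theorem~\ref{thm:diagonal}, the extension therefore satisfies
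\begin{equation}\label{eq:below}
    H^q(\delta;A)=0\quad\text{for all }A,\text{ if }0<\delta<\lambda\text{ and }\cf(\delta)\ne\omega_q.
\end{equation}

Let $f$ be an $n$-cocycle on $\lambda$, where $n\ge2$. Let $\TT(f)$ be the tree of all primitives of the cocycles $f\res\gamma$, for successor ordinals $\gamma<\lambda$, ordered by extension. Its trivial condition is the unique cochain of height $1$. Forcings of this kind appear in \cite[Section~3.4]{BLH}. By Lemma~\ref{lem:extension} and Proposition~\ref{prop:basic}, every condition extends to every greater successor height, so $\TT(f)$ adds a primitive of $f$. If \eqref{eq:below} holds and $\nu<\lambda$ is an infinite regular cardinal, the same lemma shows that
\begin{equation}\label{eq:closure}
    \nu\ne\omega_{n-1}\ \Longrightarrow\
    \text{decreasing $\nu$-sequences in $\TT(f)$ have lower bounds}.
\end{equation}

Let $\langle\PP_\xi:\xi\le\lambda^+\rangle$ be an iteration with supports of size less than $\lambda$, of the following form. A stage $\eta<\lambda^+$ is \emph{active} if $\eta\in S$, or if $\eta\ge\omega$ and $D\ne\varnothing$. The other stages are trivial, and we ignore them. At an active stage we force with $\TT(f_\eta)$, where $A_\eta$ and $f_\eta$ are $\PP_\eta$-names for a group and an $A_\eta$-valued $n_\eta$-cocycle on $\lambda$, as follows.
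\begin{itemize}
    \item If $\eta=m\in S$, then $n_\eta=m+1$, $A_\eta=\Z$ and $f_\eta=0$. This stage adds a generic $m$-cocycle.
    \item If $\eta\ge\omega$, then $n_\eta\in D$, and $A_\eta$ has underlying set $\lambda$ and neutral element $0$. These data will be chosen later by bookkeeping.
\end{itemize}
By convention, each coordinate $p(\eta)$ of a condition is forced by the trivial condition to belong to $\TT(f_\eta)$.

We also use an auxiliary iteration $\langle\CC_\xi:\xi\le\lambda^+\rangle$ with supports of size less than $\lambda$. At an active stage $\eta$, it forces with the tree of all $A_\eta$-valued $(n_\eta-2)$-cochains of height less than $\lambda$. This tree does not depend on the group operation. It belongs to $W$, has size $\lambda$, and is closed under unions of chains of length less than $\lambda$. Hence $\CC_\xi$ is $\lambda$-directed closed and is equivalent to the corresponding product. By $\mathsf{GCH}$, it is $\lambda^+$-c.c., its Boolean completion has size at most $\lambda^+$, and it preserves cofinalities and $\mathsf{GCH}$. Let $y_\eta$ be the generic cochain that it adds at stage $\eta$.

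\begin{lemma}\label{lem:absorption}
For every $\xi\le\lambda^+$, there is a $\CC_\xi$-name $G_\xi$ for a $\PP_\xi$-generic filter over $W$ such that every $p\in\PP_\xi$ is forced into $G_\xi$ by some condition.
\end{lemma}
\begin{proof}
We argue by recursion on $\xi$. Suppose that $G_\eta$ has been constructed, by the rule below, for all $\eta<\xi$. When forcing with $\CC_\eta$, we interpret all $\PP_\eta$-names by $G_\eta$. For each active $\eta<\xi$, fix once and for all a $\CC_\eta$-name $\psi_\eta$ for a primitive of $f_\eta$. For $\eta\in S$, take $\psi_\eta=0$. For $\eta\ge\omega$, such a name exists by Theorem~\ref{thm:diagonal}\ref{it:indestructible}, because $\omega_{n_\eta+1}\le\lambda$. Put
\[
    G_\xi=\{p\in\PP_\xi:\psi_\eta+dy_\eta\text{ extends }p(\eta)
    \text{ for all active }\eta<\xi\}.
\]

Let $\zeta\le\xi$. Call $p\in\PP_\zeta$ and $r\in\CC_\zeta$ \emph{matched} if, for every active $\eta<\zeta$, the condition $r\res\eta$ forces that $p(\eta)$ and $r(\eta)$ have the same height $\gamma$ and
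\[
    p(\eta)=\psi_\eta\res\gamma+d(r(\eta)).
\]
In that case $r\Vdash p\in G_\zeta$. Restrictions of matched conditions are matched, and so are the trivial conditions.

\begin{claim}\label{claim:extend}
If $p$ and $r$ are matched and $p'\le p$, then some $r'\le r$ is matched with $p'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:extend}]
We define $r'$ by recursion, keeping it trivial outside the supports of $p'$ and $r$. Suppose that $r'\res\eta\le r\res\eta$ is matched with $p'\res\eta$. Then it forces $p'\res\eta\in G_\eta$, so it forces that $p'(\eta)$ extends $p(\eta)$. If $\gamma$ is the height of $p'(\eta)$, then $p'(\eta)-\psi_\eta\res\gamma$ is a cocycle of successor height, and hence a coboundary. Also, $r(\eta)$ is a primitive of its restriction to a successor ordinal. By Lemma~\ref{lem:extension}, we may let $r'(\eta)$ name a primitive extending $r(\eta)$.
\end{proof}

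Claim~\ref{claim:extend} yields a transfer principle. Let $\eta<\xi$, and let $p\in\PP_\eta$ and $r\in\CC_\eta$ be matched. For every statement $\varphi$ of the forcing language of $\PP_\eta$,
\begin{equation}\label{eq:transfer}
    r\Vdash\text{``}W[G_\eta]\models\varphi\text{''}
    \quad\Longrightarrow\quad p\Vdash\varphi.
\end{equation}
Indeed, if some $p'\le p$ forced $\neg\varphi$, then some $r'\le r$ would force $p'\in G_\eta$.

\begin{claim}\label{claim:dense}
Every $r\in\CC_\xi$ has an extension which is matched with some $p\in\PP_\xi$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:dense}]
Using the closure of $\CC_\xi$, choose a decreasing sequence $\langle r_i:i<\mu\rangle$ below $r$ with the following properties. For every $\eta$ in the support of $r_i$, the condition $r_{i+1}\res\eta$ decides $r_i(\eta)$, its height $\gamma$, and the cochain $\psi_\eta\res\gamma+d(r_i(\eta))$. It also forces that $r_{i+1}(\eta)$ has height greater than $\gamma$.

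Let $s$ be the union of the supports, so that $\abs s<\lambda$. For $\eta\in s$, let $v_\eta$ and $z_\eta$ be the unions of the decided values of $r_i(\eta)$ and of $\psi_\eta\res\gamma+d(r_i(\eta))$, respectively. These cochains belong to $W$ and have a common height $\delta_\eta<\lambda$ of cofinality $\mu$. Let $\bar v_\eta$ be the extension of $v_\eta$ by zero to height $\delta_\eta+1$.

We define $p$ and $r'$, trivial outside $s$, by recursion. Suppose that $\eta\in s$, that $p\res\eta$ and $r'\res\eta$ are matched, and that $r'\res\eta\le r_i\res\eta$ for all $i<\mu$. If $\eta\in S$, put $r'(\eta)=\bar v_\eta$ and $p(\eta)=d\bar v_\eta$.

Now let $\eta\ge\omega$. The condition $r'\res\eta$ forces that $z_\eta=\psi_\eta\res\delta_\eta+dv_\eta$. Hence it forces that
\[
    \psi_\eta\res(\delta_\eta+1)+d\bar v_\eta
\]
is a primitive of $f_\eta\res(\delta_\eta+1)$ which extends $z_\eta$. This primitive belongs to $W$, by the closure of $\CC_\eta$. By \eqref{eq:transfer}, $p\res\eta$ forces that $z_\eta$ extends to a condition in $\TT(f_\eta)$ of height $\delta_\eta+1$. Let $p(\eta)$ be a $\PP_\eta$-name for such a condition.

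Then $r'\res\eta$ forces that $p(\eta)-\psi_\eta\res(\delta_\eta+1)$ is a coboundary of degree $n_\eta-1$ and that $v_\eta$ is a primitive of its restriction to $\delta_\eta$. By \eqref{eq:mu} and \eqref{eq:below}, $H^{n_\eta-2}(\delta_\eta;A_\eta)=0$. By Lemma~\ref{lem:extension}, we may let $r'(\eta)$ name a primitive extending $v_\eta$. This continues the recursion.
\end{proof}

\begin{claim}\label{claim:order}
Let $p\in\PP_\xi$ and $r\in\CC_\xi$ be matched. Suppose that $r$ forces that $p_0\in G_\xi$ and that, for every active $\eta<\xi$, the height of $p_0(\eta)$ is at most that of $r(\eta)$. Then $p\le p_0$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:order}]
For each active $\eta<\xi$, the condition $r$ forces that $p(\eta)$ and $p_0(\eta)$ are restrictions of $\psi_\eta+dy_\eta$, and hence that $p(\eta)$ extends $p_0(\eta)$. This statement concerns $\CC_\eta$-names, so $r\res\eta$ forces it. By \eqref{eq:transfer}, so does $p\res\eta$.
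\end{proof}

The set $G_\xi$ is closed upwards, because the $G_\eta$ are generic. If $r$ forces $p_0,p_1\in G_\xi$, lengthen its coordinates to at least the heights of those of $p_0$ and $p_1$, and apply Claim~\ref{claim:dense}. By Claim~\ref{claim:order}, the resulting condition forces a common extension of $p_0$ and $p_1$ into $G_\xi$. Thus $G_\xi$ is a filter. By Claims~\ref{claim:dense} and~\ref{claim:extend}, it meets every dense subset of $\PP_\xi$ in $W$. Finally, Claim~\ref{claim:extend}, applied to the trivial conditions, shows that every $p$ is forced into $G_\xi$ by some condition.
\end{proof}

By Lemma~\ref{lem:absorption}, the Boolean completion of $\PP_\xi$ embeds completely in that of $\CC_\xi$. Consequently $\PP_\xi$ adds no sequences of ordinals of length less than $\lambda$, preserves cofinalities and $\mathsf{GCH}$, and is $\lambda^+$-c.c. Up to equivalence, it has at most $\lambda^+$ names for subsets of $\lambda$. Put $\PP=\PP_{\lambda^+}$. Every subset of $\lambda$ added by $\PP$ appears at an earlier stage. By the usual bookkeeping, we arrange that in the $\PP$-extension, every cocycle on $\lambda$ of degree in $D$, with values in a group on $\lambda$ with neutral element $0$, is one of the $f_\eta$.

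\subsection{The generic cocycles}

For a homomorphism $\iota$ of coefficient groups and a cochain $z$, let $\iota z$ be the cochain obtained by applying $\iota$ to all values of $z$.

\begin{lemma}\label{lem:survival}
Let $m\in S$, and let $x$ name the $m$-cocycle added at stage $m$. For every nonzero homomorphism $\iota:\Z\to\mathbb Q/\Z$, the forcing $\PP$ forces that $\iota x$ is not a coboundary.
\end{lemma}
\begin{proof}
Suppose that $p_0\Vdash d\dot g=\iota x$. Put $\nu=\omega_{m-1}$, so that $\nu<\lambda$. We choose matched pairs $(p_i,r_i)$ for $i\le\nu$, decreasing in both coordinates. Claim~\ref{claim:extend} provides $r_0$. Given $(p_i,r_i)$, choose $p_{i+1}\le p_i$ such that
\begin{itemize}
    \item $p_{i+1}\res\eta$ decides $p_i(\eta)$ for every $\eta\in S$;
    \item $p_{i+1}$ decides $\dot g\res\delta_i$, where $\delta_i$ is the decided height of $p_i(m)$; and
    \item $p_{i+1}\res m$ forces that $p_{i+1}(m)$ has height greater than $\delta_i$.
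\end{itemize}
Then choose $r_{i+1}$ by Claim~\ref{claim:extend}. At a limit step $i$, apply Claim~\ref{claim:dense} to a lower bound of the earlier conditions in $\CC_{\lambda^+}$. By Claim~\ref{claim:order}, the resulting $p_i$ extends all its predecessors.

Put $\delta=\sup_{i<\nu}\delta_i$, which has cofinality $\omega_{m-1}$. Let $z$ and $g^*$ be the unions of the decided values of $p_i(m)$ and of $\dot g\res\delta_i$, respectively. Then $z\in C^m(\delta;\Z)$ is a cocycle and $dg^*=\iota z$. Consider, in $W$, the maps
\[
    H^{m-1}(\delta;\Z)\longrightarrow H^{m-1}(\delta;\iota[\Z])
    \longrightarrow H^{m-1}(\delta;\mathbb Q/\Z).
\]
By Theorem~\ref{thm:diagonal}\ref{it:diagonal}, the middle group is nonzero, and the cohomology of $\delta$ vanishes in all other degrees. Hence the first map is onto and the second is injective, so their composition is nonzero. The cocycle $z$ has a primitive $t$ by Proposition~\ref{prop:basic}\ref{it:basic-goblot}. Adding a suitable cocycle to $t$, we arrange that $\iota t-g^*$ is not a coboundary.

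We now define a new lower bound $p$ of $\langle p_i:i<\nu\rangle$ by recursion on the coordinates. Put $p(m)=z\cat t$. For any other $\eta\in S$, the forcing $\TT(f_\eta)$ belongs to $W$, and the existence of $p_\nu$ shows that the decided values of the $p_i(\eta)$ have a lower bound in it. Let $p(\eta)$ be one. If $\eta\ge\omega$ is in the support of some $p_i$, then $n_\eta\ne m$, so $\nu\ne\omega_{n_\eta-1}$. By \eqref{eq:closure}, we may let $p(\eta)$ name a lower bound of $\langle p_i(\eta):i<\nu\rangle$. Let the remaining coordinates be trivial.

The condition $p$ forces that $\dot g\res(\delta+1)$ is a primitive of $\iota z\cat\iota t$ which extends $g^*$. By Lemma~\ref{lem:top}\ref{it:top-primitive}, it forces that $\iota t-g^*$ is a coboundary. Since $\PP$ adds no cochains of height $\delta$, this contradicts the choice of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
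For $\lambda=\omega_k$, statement \ref{it:necessary} follows from Proposition~\ref{prop:basic}\ref{it:basic-goblot} and the fact that $H^k(\omega_k;A)\ne0$ for some $A$ \cite[Theorem~7.6]{Bergfalk}. For $\lambda=\aleph_{\omega+1}$, it is Theorem~\ref{thm:restriction}. For larger $\lambda$ there is nothing to prove.

We turn to \ref{it:sufficient}. If $S=\varnothing$, then $\lambda>\aleph_\omega$, and the trivial forcing works by Theorem~\ref{thm:diagonal}. Otherwise, work in the extension by $\PP$. Let $n\ge1$, and let $A$ be a nonzero group.

\noindent\textbf{Case 1.} $n\in S$.
Choose homomorphisms $\Z\to A\to\mathbb Q/\Z$ with nonzero composition. By Lemma~\ref{lem:survival}, the image in $H^n(\lambda;A)$ of the cocycle added at stage $n$ is nonzero.

\noindent\textbf{Case 2.} $n\in D$.
An $n$-cocycle $f$ takes values in a subgroup $A'$ of size at most $\lambda$. Regarded as a cocycle with values in $A'\oplus\Z^{(\lambda)}$, it is isomorphic to some $f_\eta$, so it has a primitive. Projecting to $A'$ gives a primitive of $f$. Thus $H^n(\lambda;A)=0$.

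\noindent\textbf{Case 3.} $n<m_0$.
At every active stage, $n_\eta-1\ge m_0$. By \eqref{eq:closure}, each iterand is an $\omega_{m_0}$-closed tree, so $\PP$ is $\omega_{m_0}$-directed closed. Since $\omega_{n+1}\le\omega_{m_0}\le\lambda$, Theorem~\ref{thm:diagonal}\ref{it:indestructible} gives $H^n(\lambda;A)=0$.

In the remaining case, $n\notin S$ and $\lambda\le\omega_n$. Admissibility excludes $\lambda=\omega_n$, so $H^n(\lambda;A)=0$ by Proposition~\ref{prop:basic}\ref{it:basic-goblot}.
\end{proof}

Since a limit ordinal is rigid exactly when its first cohomology group with coefficients in $\Z/2\Z$ vanishes, Theorem~\ref{thm:spectra} has the following consequences.

\begin{corollary}\label{cor:rigidity}
If $\aleph_{\omega+1}$ is not rigid, then $H^n(\aleph_{\omega+1};A)\ne0$ for some $n\ge2$ and some group $A$. On the other hand, each of the following statements is consistent with $\mathsf{GCH}$, relative to the existence of infinitely many supercompact cardinals.
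\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item $\omega_3$ is not rigid, and $H^2(\omega_3;A)=0$ for all $A$.
\item $\aleph_{\omega+2}$ is not rigid, and $H^n(\aleph_{\omega+2};A)=0$ for all $n\ge2$ and all $A$.
\item $\aleph_{\omega+1}$ is rigid and has spectrum $\{m\}$, for any prescribed $m\ge2$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion is Theorem~\ref{thm:restriction}. For the others, apply Theorem~\ref{thm:spectra}\ref{it:sufficient} with $S=\{1,3\}$, $S=\{1\}$ and $S=\{m\}$, respectively.
\end{proof}

Theorem~\ref{thm:spectra} treats one cardinal at a time. We do not know which combinations of spectra can occur at several cardinals simultaneously.

\end{document}
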